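\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonradiality of second fractional eigenfunctions]{A short proof of the nonradiality of second eigenfunctions of the fractional Laplacian in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using one explicit test function and Plancherel's theorem, we give a short proof that, for all $N \geq 2$ and $s \in (0,1)$, no second Dirichlet eigenfunction of $(-\Delta)^s$ in the $N$-dimensional ball is radial. Consequently, each of them vanishes in the ball exactly on an equatorial section.
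\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:intro}

Let $B$ be the open unit ball in $\mathbb{R}^N$, $N \geq 2$, and let $s \in (0,1)$. We study the eigenvalue problem
\begin{equation}\label{eq:D}
\left\{
\begin{aligned}
(-\Delta)^s u &= \lambda u &&\text{in}~ B,\\
u &= 0 &&\text{in}~ \mathbb{R}^N \setminus B,
\end{aligned}
\right.
\end{equation}
where the fractional Laplacian $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. Counted with multiplicity, its eigenvalues are
$$
0<\lambda_1<\lambda_2\leq\lambda_3\leq\dots,
$$
and the first eigenfunction $\varphi_1$ is positive in $B$ and radial. We write $\lambda_\circledcirc$ for the smallest eigenvalue above $\lambda_1$ that has a radial eigenfunction. We write $\lambda_\ominus$ for the eigenvalue that has an eigenfunction whose nodal set is an equatorial section of the ball, that is, its intersection with a hyperplane through the origin. Separation of variables shows that $\lambda_\ominus$ is well defined and that $\lambda_2$ is one of these two numbers, see Section~\ref{sec:ball}.

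\textsc{Kulczycki} conjectured that $\lambda_\ominus<\lambda_\circledcirc$, see \cite{DKK}. For $s=1$ this is a classical inequality between zeros of Bessel functions. For $s<1$, particular cases were settled through explicit eigenvalue bounds by \textsc{Ba\~nuelos \& Kulczycki} \cite{BanKul}, \textsc{Kwa\'snicki} \cite{Kw}, \textsc{Dyda, Kuznetsov, \& Kwa\'snicki} \cite{DKK}, and \textsc{Ferreira} \cite{F}. We know of three proofs of the full conjecture. \textsc{Fall, Feulefack, Temgoua, \& Weth} \cite{FFTW} estimate the Morse index of radial solutions, which requires control of their derivatives near the boundary. \textsc{Benedikt, Bobkov, Dhara, \& Girg} \cite{BBDG} combine polarization with the fractional Pohozaev identity. The most recent proof, and the closest to the present one, is due to \textsc{Kwa\'snicki \& Wszo{\l}a} \cite{KW}. They show that $\lambda_\ominus<\nu^s<\lambda_\circledcirc$, where $\nu$ is both the first antisymmetric Dirichlet eigenvalue and the second radial Neumann eigenvalue of $-\Delta$ in $B$. These two inequalities come from a strict Dirichlet--Neumann bracketing theorem, which rests on the comparison of resolvents, the operator monotonicity of $t \mapsto t^s$, and an analysis of the equality case.

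The purpose of this note is to compare $\lambda_2$ with $\lambda_\circledcirc$ directly, by means of a single test function. No auxiliary boundary value problem, maximum principle, rearrangement, or boundary regularity is involved, and the strictness of the inequality needs no separate argument. We prove the main result of \cite{BBDG} in the following form.

\begin{theorem}\label{thm}
Let $N \geq 2$ and $s \in (0,1)$. Then $\lambda_2=\lambda_\ominus<\lambda_\circledcirc$. Moreover, $\lambda_2$ has multiplicity $N$, and the nodal set of every second eigenfunction is an equatorial section of the ball.
\end{theorem}

The idea of the proof, given in Section~\ref{sec:proof}, is as follows. Some combination $u$ of the first two radial eigenfunctions has zero mean, and its Rayleigh quotient is at most $\lambda_\circledcirc$. Because of the zero mean, $u$ is the divergence of a radial vector field $v$ that vanishes outside $B$, and $|\widehat v(\xi)|=|\widehat u(\xi)|/|\xi|$, see Section~\ref{sec:field}. Division by $|\xi|$ favours low frequencies, so it strictly lowers the Rayleigh quotient. The components of $v$ are odd, so they are admissible test functions for $\lambda_2$.

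Each ingredient is classical. The vanishing of $v$ outside $B$ is Newton's shell theorem, and the frequency comparison is a case of Chebyshev's inequality for monotone functions \cite{HLP}. The field $v$ is the gradient of a function clamped on $\partial B$, and derivatives of such functions were used by \textsc{Payne} \cite{Payne} to estimate the second eigenvalue of a membrane. For the local Laplacian, the correspondence between $u$ and $v$ also explains the coincidence of eigenvalues used in \cite{KW}. Here we apply it to the nonlocal energy itself.

\section{Preliminaries}

We fix the notation, construct the field $v$, and recall the separation of variables in the ball. The latter is not used in the proof of the inequality $\lambda_2<\lambda_\circledcirc$. It serves only to identify the second eigenfunctions afterwards.

\subsection{Functional framework}\label{sec:framework}
Let $\widehat u(\xi)=(2\pi)^{-N/2}\int_{\mathbb{R}^N}e^{-ix\cdot\xi}u(x)\,dx$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb{R}^N)$, so that $\|\widehat u\|=\|u\|$. The space $X_0^s(B)$ consists of all real $u\in L^2(\mathbb{R}^N)$ that vanish outside $B$ and satisfy $\langle u,u\rangle<+\infty$, where
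$$
\langle u,w\rangle:=\int_{\mathbb{R}^N}|\xi|^{2s}\,\widehat u(\xi)\,\overline{\widehat w(\xi)}\,d\xi .
$$
This is the usual Gagliardo form of $(-\Delta)^s$, see \cite[Proposition 3.4]{Hitch}. A function $u\in X_0^s(B)\setminus\{0\}$ is an eigenfunction of \eqref{eq:D} with eigenvalue $\lambda$ if $\langle u,w\rangle=\lambda\int_B uw\,dx$ for all $w\in X_0^s(B)$.

We use the following standard facts, see \cite[Proposition 9]{SV} and \cite[Theorem 2.8]{BP}. Eigenfunctions with different eigenvalues are orthogonal both in $L^2(B)$ and with respect to $\langle\cdot,\cdot\rangle$. The eigenvalue $\lambda_1$ is simple and $\varphi_1>0$ in $B$, so $\varphi_1$ is radial by rotation invariance. Finally,
\begin{equation}\label{eq:lambda2}
\lambda_2=\min\left\{\frac{\langle w,w\rangle}{\|w\|^2}:~ w\in X_0^s(B)\setminus\{0\},~ \int_B w\varphi_1\,dx=0\right\}.
\end{equation}
Nodal sets make sense because eigenfunctions are continuous, see \cite[Proposition 4]{SV2} and \cite[Proposition 1.1]{ROS}.

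\subsection{Radial functions with zero mean}\label{sec:field}

\begin{lemma}\label{lem:field}
Let $u(x)=U(|x|)$ be a function in $L^2(\mathbb{R}^N)$ that vanishes outside $B$ and satisfies $\int_B u\,dx=0$. Set
$$
v(x):=G(|x|)\,\frac{x}{|x|^N},
\quad\text{where}\quad
G(r):=\int_0^r t^{N-1}U(t)\,dt.
$$
Then $v\in L^2(\mathbb{R}^N;\mathbb{R}^N)$, $v$ vanishes outside $B$, and
\begin{equation}\label{eq:vhat}
|\widehat v(\xi)|=\frac{|\widehat u(\xi)|}{|\xi|}
\quad\text{for all}~\xi\neq0.
\end{equation}
\end{lemma}
\begin{proof}
The zero mean gives $G(r)=0$ for $r\geq1$, so $v$ vanishes outside $B$. By the Cauchy--Schwarz inequality, $G(r)^2\leq Cr^N$. Hence $|v(x)|^2\leq C|x|^{2-N}$, which is integrable over $B$.

Fix $\xi\neq0$ and let $\phi(x)=e^{-ix\cdot\xi}$. We pass to polar coordinates and integrate by parts in $r$, using $G(0)=G(1)=0$:
$$
\int_B v\cdot\nabla\phi\,dx
=\int_{\mathbb{S}^{N-1}}\int_0^1G(r)\,\partial_r\big[\phi(r\theta)\big]\,dr\,d\theta
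=-\int_B u\phi\,dx.
$$
That is, $i\xi\cdot\widehat v(\xi)=\widehat u(\xi)$. If $\omega$ is a unit vector orthogonal to $\xi$, then the reflection in the hyperplane $\omega^\perp$ preserves $\phi$ and changes the sign of $\omega\cdot v$, so $\omega\cdot\widehat v(\xi)=0$. Thus $\widehat v(\xi)=-i\xi|\xi|^{-2}\,\widehat u(\xi)$, and \eqref{eq:vhat} follows.
\end{proof}

\subsection{Eigenvalues in the ball}\label{sec:ball}
For $d\geq2$, let $\varphi_{d,n}(|x|)$, $n\geq1$, be an orthogonal basis of radial eigenfunctions of \eqref{eq:D} in the unit ball of $\mathbb{R}^d$, with eigenvalues $\lambda_{d,1}<\lambda_{d,2}\leq\dots$ and with $\varphi_{d,1}>0$ on $[0,1)$. In particular, $\lambda_\circledcirc=\lambda_{N,2}$. Separation of variables takes the following form, which is a consequence of Bochner's relation for radial Fourier multipliers.

\begin{proposition}[{\cite[Proposition 1.1]{DKK}}]\label{prop:DKK}
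For each $l\geq0$, let $P$ run over a basis, orthogonal on the unit sphere, of the homogeneous harmonic polynomials of degree $l$ in $\mathbb{R}^d$. Then the functions $P(x)\varphi_{d+2l,n}(|x|)$, $l \geq 0$, $n\geq1$, form a complete orthogonal system of eigenfunctions in the unit ball of $\mathbb{R}^d$, with eigenvalues $\lambda_{d+2l,n}$.
\end{proposition}

In particular, $x_1\varphi_{d+2,1}(|x|)$ is a sign-changing eigenfunction in dimension $d$, so $\lambda_{d+2,1}>\lambda_{d,1}$ for every $d$. Therefore,
\begin{equation}\label{eq:order}
\lambda_{N+2l,n}>\lambda_{N+2,1}
\quad\text{whenever}~ l\geq1 ~\text{and}~ (l,n)\neq(1,1).
\end{equation}

The nodal set of $x_1\varphi_{N+2,1}(|x|)$ is the equatorial section $\{x_1=0\}$. Any other eigenfunction with this nodal set is orthogonal to $\varphi_1$, so it has opposite signs in the two half-balls and cannot be orthogonal to $x_1\varphi_{N+2,1}(|x|)$. Hence $\lambda_\ominus$ is well defined and equals $\lambda_{N+2,1}$. Proposition~\ref{prop:DKK} and \eqref{eq:order} now give
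\begin{equation}\label{eq:min}
\lambda_2=\min\{\lambda_\ominus,\lambda_\circledcirc\}.
\end{equation}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Write $\mu:=\lambda_\circledcirc$, and let $\psi$ be a radial eigenfunction with eigenvalue $\mu$. Choose $c\in\mathbb{R}$ so that $u:=\psi-c\varphi_1$ has zero mean. Then $u$ is radial and nonzero, and the orthogonality of $\psi$ and $\varphi_1$ yields
\begin{equation}\label{eq:u}
\int_{\mathbb{R}^N}\big(|\xi|^{2s}-\mu\big)|\widehat u|^2\,d\xi
=\langle u,u\rangle-\mu\|u\|^2
=c^2(\lambda_1-\mu)\|\varphi_1\|^2\leq0.
\end{equation}
Let $v=(v_1,\dots,v_N)$ be the field given by Lemma~\ref{lem:field}. By \eqref{eq:vhat}, we have $|\xi|^{2s}|\widehat v|^2\leq|\widehat v|^2+|\xi|^{2s}|\widehat u|^2$, so every $v_j$ belongs to $X_0^s(B)$.

Define $\rho>0$ by $\rho^{2s}=\mu$. Considering $|\xi|<\rho$ and $|\xi|>\rho$ separately, we see that
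$$
\frac{|\xi|^{2s}-\mu}{|\xi|^2}<\frac{|\xi|^{2s}-\mu}{\rho^2}
\quad\text{whenever}~ 0<|\xi|\neq\rho.
$$
Multiply this by $|\widehat u|^2$ and integrate. Since $\widehat u\neq0$ on a set of positive measure, the inequality remains strict, and \eqref{eq:vhat} and \eqref{eq:u} give
\begin{equation}\label{eq:main}
\sum_{j=1}^N\big(\langle v_j,v_j\rangle-\mu\|v_j\|^2\big)
=\int_{\mathbb{R}^N}\frac{|\xi|^{2s}-\mu}{|\xi|^2}\,|\widehat u|^2\,d\xi
<\int_{\mathbb{R}^N}\frac{|\xi|^{2s}-\mu}{\rho^2}\,|\widehat u|^2\,d\xi
\leq0.
\end{equation}
Thus $\langle v_j,v_j\rangle<\mu\|v_j\|^2$ for some $j$. The function $v_j$ is odd, hence orthogonal to $\varphi_1$, and \eqref{eq:lambda2} implies
$$
\lambda_2<\mu=\lambda_\circledcirc.
$$

By \eqref{eq:min}, we conclude that $\lambda_2=\lambda_\ominus<\lambda_\circledcirc$. In view of Proposition~\ref{prop:DKK} and \eqref{eq:order}, the second eigenfunctions are then exactly the functions $(a\cdot x)\,\varphi_{N+2,1}(|x|)$ with $a\in\mathbb{R}^N\setminus\{0\}$. So $\lambda_2$ has multiplicity $N$, and each second eigenfunction vanishes in $B$ precisely where $a\cdot x=0$.
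\qed

\begin{remark}
The proof of \eqref{eq:main} uses only the monotonicity of the symbol. Replace $|\xi|^{2s}$ by $m(|\xi|)$, where $m\colon[0,+\infty)\to[0,+\infty)$ is continuous, strictly increasing, and unbounded, and let $\mu$ be the second radial eigenvalue, counted with multiplicity. The span of the first two radial eigenfunctions contains some $u\neq0$ with zero mean, and $\langle u,u\rangle\leq\mu\|u\|^2$. Since $\mu>m(0)$, there is $\rho>0$ with $m(\rho)=\mu$, and \eqref{eq:main} follows as before. Hence the smallest eigenvalue with an odd eigenfunction is strictly less than $\mu$. This applies, for instance, to $(-\Delta)^s$ with $s>1$, where $t\mapsto t^s$ is not operator monotone. It also applies to $N=1$, where $v$ is simply the primitive of $u$.
\end{remark}

\end{document}
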